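\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\gota}{\mathfrak{a}}

\title[Steiner symmetrization and the Robin eigenvalue]{Steiner symmetrization can increase the first Robin eigenvalue of a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\RR^n$ ($n\ge2$) be a bounded convex domain. Steiner symmetrization increases neither its perimeter nor its first Dirichlet eigenvalue. In the first part of the paper we show that the corresponding statement for the first Robin eigenvalue is false, in every dimension, for every positive Robin parameter and for every prescribed volume. The counterexample can be taken smooth or, in the plane, a quadrilateral. The increase is bounded by a dimensional factor for convex domains and is unbounded for Lipschitz sets. In the second part we deduce the same failure for the fractional Laplacian $(-\Delta)^s$ with a nonlocal Robin exterior condition, for $s$ close to $1$.
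\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^n$ ($n\ge2$) be a bounded open set with Lipschitz boundary, and let $\beta>0$. The first eigenvalue of $-\Delta$ with the Robin condition $\partial_\nu u+\beta u=0$ is
\begin{equation}\label{robin}
\lambda(\Om,\beta):=\min_{0\ne u\in H^1(\Om)}\frac{\gota(u)}{\int_\Om u^2\,dx},\qquad
\gota(u):=\int_\Om|\nabla u|^2\,dx+\beta\int_{\partial\Om}u^2\,d\sigma .
\end{equation}
The Steiner symmetral of $\Om$ in the direction of the last coordinate is
\[
\Om^\#:=\big\{(x',y)\in\RR^{n-1}\times\RR:\ 2|y|<|\{t\in\RR:(x',t)\in\Om\}|\big\}.
\]
This paper decides whether the inequality
\begin{equation}\label{question}
\lambda(\Om^\#,\beta)\le\lambda(\Om,\beta)
\end{equation}
holds, at least when $\Om$ is convex.

There are good reasons to expect \eqref{question}. As $\beta\to\infty$, $\lambda(\Om,\beta)$ tends to the first Dirichlet eigenvalue. As $\beta\to0$, $\lambda(\Om,\beta)/\beta$ tends to $|\partial\Om|/|\Om|$ for connected $\Om$. Neither limit increases under Steiner symmetrization; see P\'olya and Szeg\H o \cite{PS}. Moreover, \eqref{question} is true for every $\beta>0$ if $\Om^\#$ is replaced by a ball of the same volume. This is the theorem of Bossel \cite{Bos} and Daners \cite{Dan}, for which a variational approach was given in \cite{BG} and a comparison principle of Talenti type in \cite{ANT}.

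In the Dirichlet case, Steiner symmetrization also shows that the equilateral triangle and the square are optimal among triangles and quadrilaterals of given area \cite{PS}. The lack of a principle such as \eqref{question} has prevented the transfer of these arguments to the Robin problem. We refer to \cite{BFK,Lau} for surveys of the resulting questions. To our knowledge, \eqref{question} has been neither proved nor disproved for convex domains. The difficulties are the following.

\begin{itemize}
\item The eigenfunction does not vanish on $\partial\Om$, and its rearrangement does not control the boundary integral in \eqref{robin}. This is a defect of one test function, and says nothing about the eigenvalue.
\item By the two limits above, a counterexample has to come from an intermediate regime, in which the Dirichlet integral and the boundary integral compete.
\item Among domains with a given symmetral, the symmetric one is critical. The effect to be detected is therefore of second order, and convexity limits the admissible perturbations.
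\end{itemize}

We obtain the following results.

\begin{enumerate}
\item[(i)] For all $\beta>0$ and $A>0$ there is a convex quadrilateral of area $A$ for which \eqref{question} is false (Theorem \ref{thm-main}). In every dimension, and for every $\beta>0$ and every volume, it is false for some convex polytope and for some smooth convex domain with positive Gauss curvature (Theorem \ref{thm-all}).
\item[(ii)] For convex domains, $\lambda(\Om^\#,\beta)\le C_n\lambda(\Om,\beta)$. No such constant exists for Lipschitz open sets (Theorem \ref{thm-size}).
\item[(iii)] For $s$ close to $1$, Steiner symmetrization of a convex polytope can increase the first eigenvalue of $(-\Delta)^s$ with the nonlocal Robin exterior condition (Theorem \ref{thm-frac}).
\end{enumerate}

The mechanism behind (i) is as follows. Shearing a thin tip sideways makes it longer without changing its area. This adds boundary, which raises the eigenvalue, and weakens conduction along the tip, which lowers it. Where the eigenfunction decays quickly, the second effect is about twice the first. The tip can be made so small that the rest of the domain, and hence its area, plays no role.

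We use the standard rescaling of thin domains (see e.g.\ \cite{HR}) and Moser's logarithmic test function \cite{Mos}. The proof of (iii) uses the explicit minimizing extension of Claus and Warma \cite{CW}. A different failure of symmetrization, for the Gagliardo seminorm of a function on a fixed domain, was found by Li and Wang \cite{LW}.

Section \ref{sec-prel} collects the tools. Sections \ref{sec-main}, \ref{sec-size} and \ref{sec-frac} contain the proofs of (i), (ii) and (iii). Section \ref{sec-open} lists what our results leave undecided.

\section{Functional setting and preliminary results}\label{sec-prel}

\subsection{The Robin eigenvalue}
If $\Om$ is connected, then $\lambda(\Om,\beta)$ is simple and has an eigenfunction which is positive in $\Om$. Scaling and separation of variables give
\begin{equation}\label{scale}
\lambda(\Om,\beta)=\beta^2\lambda(\beta\Om,1),\qquad
\lambda(\Om_1\times\Om_2,\beta)=\lambda(\Om_1,\beta)+\lambda(\Om_2,\beta).
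\end{equation}
The following continuity properties are well known; we include the short argument.

\begin{lem}\label{lem-cont}
Let $K_j$ and $K$ be nonempty bounded convex open sets with $K_j\to K$ in the Hausdorff sense. Then $K_j^\#\to K^\#$ and $\lambda(K_j,\beta)\to\lambda(K,\beta)$.
\end{lem}

\begin{proof}
We may assume that $0\in K$. For each $\delta\in(0,1)$ and large $j$ we have $(1-\delta)K\subset K_j\subset(1+\delta)K$. These inclusions pass to the symmetrals, which gives the first assertion.

Let $p_j,p$ be the gauges of $K_j,K$. They are convex and $p_j\to p$ locally uniformly, so $\nabla p_j\to\nabla p$ boundedly and a.e. By homogeneity, this convergence also holds a.e.\ on $\partial K$. Hence $x\mapsto xp(x)/p_j(x)$ is a uniformly bi-Lipschitz map of $K$ onto $K_j$, and it transforms the Rayleigh quotient of $K_j$ into
\[
\Big(\int_K A_j\nabla u\cdot\nabla u\,dx+\beta\int_{\partial K}g_ju^2\,d\sigma\Big)\Big/\int_K m_ju^2\,dx .
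\]
Here $A_j,g_j,m_j$ are uniformly bounded above and below and converge a.e.\ to $I,1,1$. Testing with the eigenfunction of $K$ gives $\limsup\lambda(K_j,\beta)\le\lambda(K,\beta)$. The normalized minimizers are thus bounded in $H^1(K)$. Weak lower semicontinuity and the compactness of $H^1(K)\to L^2(K)$ and $H^1(K)\to L^2(\partial K)$ give the lower bound.
\end{proof}

We shall also use a consequence of Trudinger's inequality \cite{Tru}: if $D\subset\RR^2$ is a bounded Lipschitz domain, then $f\mapsto\int_De^{2|f|}$ is bounded on bounded subsets of $H^1(D)$.

\subsection{The nonlocal Robin form}
For $0<s<1$ let
\[
k_s(z):=\frac{C_{n,s}}{|z|^{n+2s}},\qquad C_{n,s}:=\frac{s4^s\Gamma(s+\frac n2)}{\pi^{n/2}\Gamma(1-s)},\qquad
G_s(u):=\frac12\int_\Om\int_\Om k_s(x-y)(u(x)-u(y))^2\,dx\,dy .
\]
Write $\Om^c:=\RR^n\setminus\overline\Om$. For a constant $b>0$ we define
\begin{equation}\label{frac}
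\lambda_s(\Om,b):=\inf\Big\{G_s(v)+\int_{\Om^c}\Big(\int_\Om k_s(x-y)(v(x)-v(y))^2\,dx+bv(y)^2\Big)dy\Big\},
\end{equation}
where the infimum is over measurable $v:\RR^n\to\RR$ with $\int_\Om v^2=1$. This is the first eigenvalue of $(-\Delta)^s$ with the exterior condition $\mathcal N_sv+bv=0$ in $\Om^c$, where $\mathcal N_s$ is the nonlocal normal derivative of \cite{DRV}; see \cite{CW,DSV}.

For $u\in L^2(\Om)$ and $y\in\Om^c$ put
\[
\rho_s(y):=\int_\Om k_s(x-y)\,dx,\qquad
M_su(y):=\frac1{\rho_s(y)}\int_\Om k_s(x-y)u(x)\,dx,\qquad
w_s:=\frac{b\rho_s}{b+\rho_s}.
\]
The next lemma is the minimizing property of the Robin extension of \cite{CW}. It is stated there for integrable $b$, but the computation is pointwise.

\begin{lem}\label{lem-ext}
The number $\lambda_s(\Om,b)$ is the infimum, over $\|u\|_{L^2(\Om)}=1$, of
\[
\gota_s(u):=G_s(u)+\int_{\Om^c}\int_\Om k_s(x-y)(u(x)-M_su(y))^2\,dx\,dy+\int_{\Om^c}w_s(M_su)^2\,dy .
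\]
\end{lem}

\begin{proof}
For $t\in\RR$ we have
\begin{equation}\label{variance}
\int_\Om k_s(x-y)(u(x)-t)^2\,dx=\int_\Om k_s(x-y)(u(x)-M_su(y))^2\,dx+\rho_s(y)(M_su(y)-t)^2 .
\end{equation}
The minimum of $\rho_s(M_su-t)^2+bt^2$ equals $w_s(M_su)^2$ and is attained at $t=\rho_sM_su/(\rho_s+b)$. Apply this at every $y\in\Om^c$ in \eqref{frac}.
\end{proof}

The following result is due to Bourgain, Brezis and Mironescu \cite{BBM} and to Ponce \cite{Pon}.

\begin{thm}\label{thm-bbm}
Let $\Om$ be a bounded Lipschitz domain and let $s\uparrow1$. If $u\in H^1(\Om)$, then $G_s(u)\to\int_\Om|\nabla u|^2$. If $u_s\to u$ in $L^2(\Om)$ and $G_s(u_s)$ is bounded, then $u\in H^1(\Om)$ and $\int_\Om|\nabla u|^2\le\liminf G_s(u_s)$.
\end{thm}

\section{The convex counterexamples}\label{sec-main}

By \eqref{scale}, it suffices to carry out the planar construction for $\beta=1$ and an arbitrary area $A>0$.

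\subsection{The two polygons}
Let $I_0$ and $I_1=I_0'$ be the modified Bessel functions, and set $Y_0(\xi):=I_0(\sqrt{2\xi})$. The substitution $r=\sqrt{2\xi}$ shows that $(2\xi Y_0')'=Y_0$ and
\[
J(\ell):=\int_0^\ell\big(Y_0^2-4\xi (Y_0')^2\big)\,d\xi=\int_0^{\sqrt{2\ell}}\big(I_0(r)^2-2I_1(r)^2\big)\,r\,dr .
\]
Since $I_0\ge1$ and $I_1(r)/I_0(r)\to1$ as $r\to\infty$, the last integrand tends to $-\infty$. We fix $\ell>0$ such that
\begin{equation}\label{Jneg}
J(\ell)<0 .
\end{equation}

Let $H(\xi):=\min\{2\xi,\xi+\ell\}$ and $\chi:=1_{(0,\ell)}$. For small $\alpha>0$ define
\[
h(x):=\alpha^2H(x/\alpha),\qquad c(x):=\alpha(\alpha\ell-x)_+,\qquad
\Om_t:=\{(x,y):0<x<L,\ |y-tc(x)|<h(x)\},
\]
where $t\in\{0,1\}$. The length $L>\alpha\ell$ is chosen so that
\[
|\Om_t|=\alpha L^2+2\alpha^2\ell L-\alpha^3\ell^2=A .
\]
The domain $\Om_0$ is a convex pentagon, symmetric about the $x$-axis. The domain
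\[
\Om_1=\big\{(x,y):\ x<L,\ \ \max\{\alpha^2\ell-3\alpha x,\,-\alpha^2\ell-\alpha x\}<y<\alpha^2\ell+\alpha x\big\}
\]
is a convex quadrilateral, and $\Om_1^\#=\Om_0$.

Write $\lambda_\alpha:=\lambda(\Om_0,1)$ and $R_\alpha:=L/\alpha$. We have $L\sim(A/\alpha)^{1/2}$, and the constant test function gives $\lambda_\alpha\le|\partial\Om_0|/A=O(\alpha^{-1/2})$. Hence
\begin{equation}\label{small}
R_\alpha\to\infty\quad\text{and}\quad\alpha^2\lambda_\alpha\to0\qquad\text{as }\alpha\to0 .
\end{equation}

We transfer both problems to the same polygon. Let
\[
D_R:=\{(\xi,\zeta):0<\xi<R,\ |\zeta|<H(\xi)\},
\]
and denote the traces of $V$ on the upper and lower sides by $V_\pm(\xi):=V(\xi,\pm H(\xi))$.

\begin{lem}\label{lem-change}
Let $t\in\{0,1\}$. The formula $V(\xi,\zeta):=v(\alpha\xi,\alpha^2\zeta+tc(\alpha\xi))$ defines a bijection $v\mapsto V$ from $H^1(\Om_t)$ onto $H^1(D_{R_\alpha})$, and
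\[
\int_{\Om_t}\big(|\nabla v|^2-\lambda_\alpha v^2\big)+\int_{\partial\Om_t}v^2=\alpha\,q_t(V),
\]
where
\begin{align*}
q_t(V):={}&\int_{D_{R_\alpha}}\Big((V_\xi+t\chi V_\zeta)^2+\alpha^{-2}V_\zeta^2-\alpha^2\lambda_\alpha V^2\Big)\,d\xi\,d\zeta\\
&+\sum_\pm\int_0^{R_\alpha}V_\pm^2\sqrt{1+\alpha^2(H'\mp t\chi)^2}\,d\xi+\alpha\int_{-H(R_\alpha)}^{H(R_\alpha)}V(R_\alpha,\zeta)^2\,d\zeta .
\end{align*}
\end{lem}

\begin{proof}
The change of variables is bi-Lipschitz with Jacobian $\alpha^3$. Since $c'(\alpha\xi)=-\alpha\chi(\xi)$, we have $\alpha v_x=V_\xi+t\chi V_\zeta$ and $\alpha^2v_y=V_\zeta$. The upper and lower sides of $\Om_t$ have slopes $\pm\alpha(H'\mp t\chi)$. Substitution gives the formula.
\end{proof}

\subsection{The eigenfunction near the tip}
Let $U=U^\alpha>0$ be the transform of the first eigenfunction of $\Om_0$. It is even in $\zeta$, because the eigenvalue is simple, and it satisfies
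\begin{equation}\label{weak}
q_0(U,\Theta)=0\qquad\text{for all }\Theta\in H^1(D_{R_\alpha}),
\end{equation}
where $q_0(\cdot,\cdot)$ is the associated bilinear form. The tip carries only a tiny part of the $L^2$-norm of $U$, so a local normalization is needed.

\begin{proposition}\label{prop-tip}
The functions $U^\alpha$ can be normalized so that every sequence $\alpha\to0$ has a subsequence along which, for some $a>0$,
\begin{equation}\label{conv}
U^\alpha\rightharpoonup aY_0\ \text{ in }H^1(D_\ell),\qquad
U^\alpha_\pm\to aY_0\ \text{ in }L^2(0,\ell),\qquad
\alpha^{-2}\int_{D_\ell}(U^\alpha_\zeta)^2\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $|\nabla_\alpha V|^2:=V_\xi^2+\alpha^{-2}V_\zeta^2$ and $\kappa:=(1+\alpha^2(H')^2)^{1/2}$. We take $\alpha$ so small that $\alpha<1/2$ and $R_\alpha>\ell+3$. Then $1\le\kappa\le2$. Constants $C$ do not depend on $\alpha$, and $\theta$ denotes a smooth cutoff depending only on $\xi$.

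\medskip\noindent
\textbf{Step 1: Normalization.} Let $\theta=1$ on $[0,\ell+2]$ and $\theta=0$ on $[\ell+3,\infty)$. For $\delta>0$ put $f_\delta:=\log(U+\delta)$. Take $\Theta=\theta^2/(U+\delta)$ in \eqref{weak}. The term containing $\lambda_\alpha$ has a favourable sign, so
\[
\int\theta^2|\nabla_\alpha f_\delta|^2\le2\int\theta\theta'\,\partial_\xi f_\delta+4\int_0^{\ell+3}\theta^2\,d\xi .
\]
Young's inequality gives $\int_{D_{\ell+2}}|\nabla f_\delta|^2\le C$. For fixed $\alpha$, the function $U$ is bounded above and below on any interior disc. We may therefore let $\delta\to0$ and obtain $\log U\in H^1(D_{\ell+2})$, with the same gradient bound.

Multiply $U$ by a positive constant so that $\int_{D_{\ell+2}}\log U=0$. The Poincar\'e and Trudinger inequalities on the fixed polygon $D_{\ell+2}$ then yield
\begin{equation}\label{logbound}
\|\log U\|_{H^1(D_{\ell+2})}+\|U\|_{L^2(D_{\ell+2})}\le C .
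\end{equation}

\medskip\noindent
\textbf{Step 2: Compactness.} Taking $\Theta=\theta^2U$ in \eqref{weak} gives
\begin{equation}\label{energy}
\int\theta^2|\nabla_\alpha U|^2=-2\int\theta\theta'UU_\xi-\sum_\pm\int\kappa\theta^2U_\pm^2\,d\xi+\alpha^2\lambda_\alpha\int\theta^2U^2 .
\end{equation}
Choose $\theta=1$ on $[0,\ell+1]$ and $\theta=0$ on $[\ell+2,\infty)$. By \eqref{small} and \eqref{logbound}, we obtain $\int_{D_{\ell+1}}|\nabla_\alpha U|^2\le C$.

Along a subsequence, $U$ converges weakly in $H^1(D_{\ell+1})$ to a function $Y$ with $Y_\zeta=0$. The convergence is strong in $L^2(D_{\ell+1})$ and in $L^2(\partial D_{\ell+1})$. By \eqref{logbound} we may also assume that $\log U$ converges a.e.\ to a finite limit. Thus $Y=Y(\xi)>0$ a.e.

\medskip\noindent
\textbf{Step 3: The limit.} Let $\Theta\in H^1(D_{\ell+1})$ depend only on $\xi$ and vanish near $\xi=\ell+1$. Passing to the limit in \eqref{weak}, we find
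\begin{equation}\label{limit}
\int_{D_{\ell+1}}Y'\Theta'\,d\xi\,d\zeta+2\int_0^{\ell+1}Y\Theta\,d\xi=0 .
\end{equation}
In particular, $(2\xi Y')'=Y$ on $(0,\ell)$. The solutions of this equation are the linear combinations of $I_0(\sqrt{2\xi})$ and $K_0(\sqrt{2\xi})$. The derivative of the second behaves like $-1/(2\xi)$ at $0$, which is incompatible with $\int_0^\ell\xi(Y')^2\,d\xi<\infty$. Hence $Y=aY_0$ on $(0,\ell)$, with $a>0$.

Finally, let $\theta=1$ on $[0,\ell]$, with $\operatorname{supp}\theta\subset[0,\ell+1)$. The right-hand side of \eqref{energy} converges to
\[
-2\int_{D_{\ell+1}}\theta\theta'YY'-2\int_0^{\ell+1}\theta^2Y^2\,d\xi=\int_{D_{\ell+1}}\theta^2(Y')^2 ,
\]
where the equality is \eqref{limit} with $\Theta=\theta^2Y$. On the other hand, $\liminf\int\theta^2U_\xi^2\ge\int\theta^2(Y')^2$ by weak lower semicontinuity. It follows that $\alpha^{-2}\int\theta^2U_\zeta^2\to0$, and \eqref{conv} is proved.
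\end{proof}

\subsection{The main results}

\begin{thm}\label{thm-main}
For every $\beta>0$ and $A>0$ there is a convex quadrilateral $Q\subset\RR^2$ of area $A$ such that
\[
\lambda(Q^\#,\beta)>\lambda(Q,\beta).
\]
\end{thm}

\begin{proof}
As noted above, we may assume that $\beta=1$. Take a sequence $\alpha\to0$ along which \eqref{conv} holds. After dividing by $a$, we may assume that $a=1$. By Lemma \ref{lem-change}, it is enough to find one $\alpha$ and one function $V$ with $q_1(V)<0$.

Fix $\eta\in C_c^\infty(0,\ell)$ and set
\[
W(\xi,\zeta):=\zeta\eta(\xi),\qquad V:=U+\alpha^2W .
\]
On $(0,\ell)$ we have $H'=2$ and $\chi=1$. Therefore
\begin{equation}\label{split}
q_1(V)=q_0(V)+\int_{D_\ell}\big(2V_\xi V_\zeta+V_\zeta^2\big)+\sum_\pm(\kappa_\pm-\kappa_0)\int_0^\ell V_\pm^2\,d\xi ,
\end{equation}
where $\kappa_+=\sqrt{1+\alpha^2}$, $\kappa_-=\sqrt{1+9\alpha^2}$ and $\kappa_0=\sqrt{1+4\alpha^2}$. We compute the three terms up to $o(\alpha^2)$.

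\medskip\noindent
\textbf{Step 1.} By \eqref{weak} and \eqref{small},
\[
q_0(V)=\alpha^4q_0(W)=\alpha^2\int_{D_\ell}\eta^2+O(\alpha^4).
\]

\medskip\noindent
\textbf{Step 2.} The function $U$ is even in $\zeta$ and $W$ is odd. Hence $U_\xi U_\zeta$, $W_\xi W_\zeta$ and $U_\zeta W_\zeta$ are odd, and their integrals over $D_\ell$ vanish. Using \eqref{conv}, we get
\begin{align*}
\int_{D_\ell}\big(2V_\xi V_\zeta+V_\zeta^2\big)
&=2\alpha^2\int_{D_\ell}\big(U_\xi\eta+U_\zeta\zeta\eta'\big)+\int_{D_\ell}U_\zeta^2+\alpha^4\int_{D_\ell}\eta^2\\
&=2\alpha^2\int_{D_\ell}Y_0'\eta+o(\alpha^2).
\end{align*}

\medskip\noindent
\textbf{Step 3.} We have $\kappa_+-\kappa_0=-\frac32\alpha^2+O(\alpha^4)$ and $\kappa_--\kappa_0=\frac52\alpha^2+O(\alpha^4)$. Since $V_\pm\to Y_0$ in $L^2(0,\ell)$, the last term in \eqref{split} equals
\[
\alpha^2\int_0^\ell Y_0^2\,d\xi+o(\alpha^2).
\]

\medskip\noindent
\textbf{Step 4.} The vertical sections of $D_\ell$ have length $4\xi$. Adding the three terms gives
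\[
\lim_{\alpha\to0}\frac{q_1(V)}{\alpha^2}=\int_0^\ell\Big(4\xi\big(\eta^2+2\eta Y_0'\big)+Y_0^2\Big)d\xi
=J(\ell)+\int_0^\ell4\xi(\eta+Y_0')^2\,d\xi .
\]
Choose $\eta$ close to $-Y_0'$ in $L^2(0,\ell)$. By \eqref{Jneg}, the limit is then negative. Consequently $\lambda(\Om_1,1)<\lambda_\alpha=\lambda(\Om_1^\#,1)$ for all small $\alpha$ in the sequence.
\end{proof}

\begin{thm}\label{thm-all}
Let $n\ge2$, $\beta>0$ and $A>0$. There is a convex polytope $\Om\subset\RR^n$ of volume $A$ such that $\lambda(\Om^\#,\beta)>\lambda(\Om,\beta)$. There is also a $C^\infty$ convex domain with positive Gauss curvature having the same two properties.
\end{thm}

\begin{proof}
Let $Q$ be given by Theorem \ref{thm-main}, and put $\Om:=(0,1)^{n-2}\times Q$. Then $\Om^\#=(0,1)^{n-2}\times Q^\#$, so the first assertion follows from \eqref{scale}.

Approximate $\Om$ in the Hausdorff sense by smooth convex bodies with positive Gauss curvature \cite[Section 3.4]{Sch}, and dilate them to have volume $A$. By Lemma \ref{lem-cont}, the strict inequality holds for all sufficiently close approximations.
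\end{proof}

\section{Some comparison results}\label{sec-size}

We next ask by how much the eigenvalue can increase. Let $\Lambda_n$ be the first Dirichlet eigenvalue of the unit ball. Part (a) below follows from inradius estimates of a familiar kind, cf.\ \cite{Kov}; we give the details.

\begin{thm}\label{thm-size}
Let $n\ge2$ and $\beta>0$. The following assertions hold.
\begin{enumerate}
\item[(a)] Every bounded convex domain satisfies $\lambda(\Om^\#,\beta)\le4n^2(1+2\Lambda_n)\lambda(\Om,\beta)$.
\item[(b)] The ratio $\lambda(\Om^\#,\beta)/\lambda(\Om,\beta)$ is unbounded among open sets of any given volume such that $\Om$ and $\Om^\#$ are bounded and Lipschitz.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $r$ be the inradius of $\Om$. By John's theorem, $\Om$ lies in a slab of width $w=2nr$. On each chord perpendicular to the slab, with endpoint $z$, we have
\[
\int u^2\le2w\,u(z)^2+2w^2\int|\nabla u|^2 .
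\]
Integrating over these chords gives
\[
\lambda(\Om,\beta)^{-1}\le4nr/\beta+8n^2r^2 .
\]
The convex set $\Om^\#$ contains a ball of radius $r$, so $|\partial\Om^\#|\le n|\Om^\#|/r$. Testing with a constant and with the Dirichlet eigenfunction of this ball, we obtain
\[
\lambda(\Om^\#,\beta)\le\min\{n\beta/r,\ \Lambda_n/r^2\}.
\]
The product of the two estimates gives (a).

\medskip
(b) By \eqref{scale}, it suffices to treat $n=2$ and $\beta=1$, provided that the ratio of our examples stays unbounded when a fixed constant is added to both eigenvalues. For small $a>0$, let $\delta:=a^{4/3}$ and
\[
\Om:=\big((-a,0)\times(0,a)\big)\cup\big((-a,L)\times(2a,2a+\delta)\big),
\]
with $L$ determined by the area. Then $L\ge\delta^{1/2}$ for small $a$. The indicator function of the square gives $\lambda(\Om,1)\le4/a$. The symmetral is the union of
\[
S:=(-a,0)\times\big(-\tfrac{a+\delta}2,\tfrac{a+\delta}2\big)\qquad\text{and}\qquad F:=[0,L)\times\big(-\tfrac\delta2,\tfrac\delta2\big).
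\]

Let $u\in H^1(\Om^\#)$, let $E:=\gota(u)$, and let $\Sigma:=\{0\}\times(-\frac\delta2,\frac\delta2)$. Integration along the vertical chords of $F$ gives $\int_Fu^2\le2\delta E$. Integration along horizontal segments of length $\delta^{1/2}$ then gives
\[
\int_\Sigma u^2\le2\delta^{-1/2}\int_Fu^2+2\delta^{1/2}\int_Fu_x^2\le6\delta^{1/2}E .
\]
Let $\bar u$ be the mean of $u$ over $S$. The Poincar\'e and trace inequalities on $S$ yield
\[
\int_S(u-\bar u)^2\le Ca^2E,\qquad\int_\Sigma(u-\bar u)^2\le CaE .
\]
Thus $\delta\bar u^2\le C(\delta^{1/2}+a)E$, and
\[
\int_{\Om^\#}u^2\le C\big(a^2\delta^{-1/2}+a^3\delta^{-1}+a^2+\delta\big)E\le Ca^{4/3}E .
\]
Hence $\lambda(\Om^\#,1)\ge C^{-1}a^{-4/3}$, while $\lambda(\Om,1)\le4/a$. Letting $a\to0$ proves (b).
\end{proof}

\section{The nonlocal Robin exterior condition}\label{sec-frac}

To transfer the counterexample, we identify a scaling in which \eqref{frac} converges to \eqref{robin}.

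\begin{proposition}\label{prop-limit}
Let $\Om\subset\RR^n$ be a bounded open convex polytope, let $\beta>0$, and set
\[
b_s:=\frac{4\beta^2}{\pi^2(1-s)} .
\]
Then $\lambda_s(\Om,b_s)\to\lambda(\Om,\beta)$ as $s\uparrow1$.
\end{proposition}

\begin{proof}
Put $\eps:=1-s$ and $\gamma:=2\beta/\pi$, so that $b_s=\gamma^2/\eps$. Assume that $s\ge15/16$.

The integral of $k_s$ over a hyperplane at distance $r$ from the origin is $C_{1,s}r^{-1-2s}$. Its integral over the half-space beyond that hyperplane is therefore $a_sr^{-2s}$, where $a_s:=C_{1,s}/(2s)$ and $a_s/\eps\to1$. With $d(y):=\operatorname{dist}(y,\Om)$, convexity gives $\rho_s\le a_sd^{-2s}$. Consequently
\[
w_s\le\mu_s(d),\qquad\mu_s(r):=\frac{b_sa_s}{a_s+b_sr^{2s}} .
\]
For $\tau>0$ we have
\begin{equation}\label{layer}
\eps\mu_s(\eps\tau)\to\mu(\tau):=\frac{\gamma^2}{1+\gamma^2\tau^2},\qquad
\eps\mu_s(\eps\tau)\le\frac C{(1+\tau)^{3/2}},\qquad
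\int_0^\infty\mu(\tau)\,d\tau=\beta .
\end{equation}

\medskip\noindent
\textbf{Step 1: The upper bound.} Let $u\in C_c^\infty(\RR^n)$. Since $C_{n,s}=O(\eps)$,
\[
e_s:=\int_{\Om^c}\int_\Om k_s(x-y)(u(x)-u(y))^2\,dx\,dy\le C\eps\int_\Om\big(1+|\log\operatorname{dist}(x,\partial\Om)|\big)\,dx\longrightarrow0 .
\]
Apply \eqref{variance} with $t=u(y)$, and recall that $w_s\le\rho_s$. This shows that both the middle term of $\gota_s(u)$ and $\int_{\Om^c}w_s(M_su-u)^2$ are at most $e_s$. By the coarea formula, \eqref{layer} and dominated convergence,
\[
\int_{\Om^c}w_su^2\,dy\le\int_0^\infty\eps\mu_s(\eps\tau)\Big(\int_{\{d=\eps\tau\}}u^2\,d\sigma\Big)d\tau\longrightarrow\beta\int_{\partial\Om}u^2\,d\sigma .
\]
Together with Theorem \ref{thm-bbm}, this gives $\limsup\gota_s(u)\le\gota(u)$. By density and Lemma \ref{lem-ext}, we conclude that $\limsup\lambda_s(\Om,b_s)\le\lambda(\Om,\beta)$.

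\medskip\noindent
\textbf{Step 2: Compactness.} Take any sequence $s\uparrow1$. Choose $u_s$ with $\|u_s\|_{L^2(\Om)}=1$ and $\gota_s(u_s)\le\lambda_s(\Om,b_s)+\eps$. By Step 1, $G_s(u_s)$ is bounded. Set
\[
\omega(r):=\iint_{x,y\in\Om,\ |x-y|<r}(u_s(x)-u_s(y))^2\,dx\,dy .
\]
Inserting the midpoint of $x$ and $y$ shows that $\omega(2r)\le2^{n+2}\omega(r)$. Hence $\omega(t)\ge c(t/r)^{n+2}\omega(r)$ for $0<t<r$, and
\[
G_s(u_s)\ge c\,\eps\int_0^r\omega(t)\,t^{-n-2s-1}\,dt\ge c\,\omega(r)\,r^{-n-2s},
\]
with constants $c>0$ depending only on $n$. It follows that $(u_s)$ is bounded in $H^{7/8}(\Om)$. Along a subsequence, $u_s\to u$ in $H^{3/4}(\Om)$. By Theorem \ref{thm-bbm}, $u\in H^1(\Om)$, $\|u\|_{L^2(\Om)}=1$ and
\begin{equation}\label{lsc}
\int_\Om|\nabla u|^2\le\liminf G_s(u_s).
\end{equation}

\medskip\noindent
\textbf{Step 3: The boundary term.} Let $F$ be a compact subset of the relative interior of a facet with outer normal $\nu$, and fix $\tau>0$. Near $F$, the set $\Om$ coincides with a half-space. Therefore, uniformly for $z\in F$,
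\[
\rho_s(z+\eps\tau\nu)=a_s(\eps\tau)^{-2s}+O(\eps),\qquad\eps w_s(z+\eps\tau\nu)\to\mu(\tau).
\]
Define $T_sf(z):=M_sf(z+\eps\tau\nu)$. If $f\in C(\overline\Om)$, then $T_sf\to f$ uniformly on $F$.

For $f\in H^{3/4}(\Om)$, let $\tilde f$ be its image under a bounded extension operator to $H^{3/4}(\RR^n)$. Let $P_t$ be the hyperplane parallel to the facet at depth $t$ on the side of $\Om$. For $s$ close to $1$, Jensen's inequality and the trace theorem give
\[
\int_F(T_sf)^2\,d\sigma\le\frac{2(\eps\tau)^{2s}}{a_s}\int_0^\infty\frac{C_{1,s}}{(t+\eps\tau)^{1+2s}}\|\tilde f\|_{L^2(P_t)}^2\,dt
\le2\sup_t\|\tilde f\|_{L^2(P_t)}^2\le C\|f\|_{H^{3/4}(\Om)}^2 .
\]
By this uniform bound and density, $T_su_s\to u$ in $L^2(F)$.

The outer prisms over different facets are disjoint. We integrate over them, apply Fatou's lemma in $\tau$, and let the sets $F$ exhaust the facets. Using \eqref{layer}, we obtain
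\[
\liminf\int_{\Om^c}w_s(M_su_s)^2\,dy\ge\int_0^\infty\mu(\tau)\,d\tau\int_{\partial\Om}u^2\,d\sigma=\beta\int_{\partial\Om}u^2\,d\sigma .
\]
With \eqref{lsc}, this yields $\liminf\gota_s(u_s)\ge\gota(u)\ge\lambda(\Om,\beta)$ along the subsequence. Since the initial sequence was arbitrary, the proposition follows.
\end{proof}

\begin{thm}\label{thm-frac}
For every $n\ge2$ there is $s_n<1$ with the following property. For all $s\in(s_n,1)$ and $b>0$, there is a convex polytope $\Om\subset\RR^n$ such that
\[
\lambda_s(\Om^\#,b)>\lambda_s(\Om,b).
\]
\end{thm}

\begin{proof}
Let $\Om$ be the polytope constructed in Theorem \ref{thm-all} for $\beta=A=1$. Its symmetral is also a convex polytope. Proposition \ref{prop-limit}, applied to both, gives $\lambda_s(\Om^\#,b_s)>\lambda_s(\Om,b_s)$ for all $s$ close to $1$. An arbitrary $b>0$ is reached by a dilation, because $\lambda_s(r\Om,r^{-2s}b)=r^{-2s}\lambda_s(\Om,b)$.
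\end{proof}

\section{Open problems}\label{sec-open}

\begin{enumerate}
\item[(1)] \textbf{Triangles.} Our counterexample is a quadrilateral symmetrized parallel to one of its sides. We have not decided whether \eqref{question} holds for triangles, or for quadrilaterals symmetrized parallel to a diagonal.

\item[(2)] \textbf{The best constant.} Theorems \ref{thm-all} and \ref{thm-size} show that the supremum of $\lambda(\Om^\#,\beta)/\lambda(\Om,\beta)$ over convex domains is finite and strictly larger than $1$. What is its value?

\item[(3)] \textbf{Torsional rigidity.} The proof of Theorem \ref{thm-main} uses the rapid decay of the eigenfunction in the tip, which the torsion function does not share. Can Steiner symmetrization decrease the Robin torsional rigidity of a convex domain?

\item[(4)] \textbf{Small fractional orders.} Does Theorem \ref{thm-frac} hold for every $s\in(0,1)$?
\end{enumerate}

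\begin{thebibliography}{99}

\bibitem{ANT} A. Alvino, C. Nitsch and C. Trombetti, \emph{A Talenti comparison result for solutions to elliptic problems with Robin boundary conditions}, Comm. Pure Appl. Math. \textbf{76} (2023), 585--603.

\bibitem{Bos} M.-H. Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 47--50.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439--455.

\bibitem{BFK} D. Bucur, P. Freitas and J. Kennedy, \emph{The Robin problem}, in: Shape Optimization and Spectral Theory (A. Henrot, ed.), De Gruyter Open, 2017, 78--119.

\bibitem{BG} D. Bucur and A. Giacomini, \emph{A variational approach to the isoperimetric inequality for the Robin eigenvalue problem}, Arch. Ration. Mech. Anal. \textbf{198} (2010), 927--961.

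\bibitem{CW} B. Claus and M. Warma, \emph{Realization of the fractional Laplacian with nonlocal exterior conditions via forms method}, J. Evol. Equ. \textbf{20} (2020), 1597--1631.

\bibitem{Dan} D. Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. \textbf{335} (2006), 767--785.

\bibitem{DRV} S. Dipierro, X. Ros-Oton and E. Valdinoci, \emph{Nonlocal problems with Neumann boundary conditions}, Rev. Mat. Iberoam. \textbf{33} (2017), 377--416.

\bibitem{DSV} S. Dipierro, G. Spadaro and E. Valdinoci, \emph{Asymptotics of nonlocal nonlinear Robin energies}, arXiv:2609.20692.

\bibitem{HR} J. K. Hale and G. Raugel, \emph{Reaction-diffusion equation on thin domains}, J. Math. Pures Appl. \textbf{71} (1992), 33--95.

\bibitem{Kov} H. Kova\v r\'ik, \emph{On the lowest eigenvalue of Laplace operators with mixed boundary conditions}, J. Geom. Anal. \textbf{24} (2014), 1509--1525.

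\bibitem{Lau} R. S. Laugesen, \emph{The Robin Laplacian---spectral conjectures, rectangular theorems}, J. Math. Phys. \textbf{60} (2019), 121507.

\bibitem{LW} D. Li and K. Wang, \emph{Symmetric radial decreasing rearrangement can increase the fractional Gagliardo norm in domains}, Commun. Contemp. Math. \textbf{21} (2019), 1850059.

\bibitem{Mos} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Pon} A. C. Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations \textbf{19} (2004), 229--255.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

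\bibitem{Tru} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

\end{thebibliography}

\end{document}
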